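\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Rem}{\mathcal R}
\newcommand{\Bo}{\mathcal B}
\newcommand{\Ball}{\mathbf B}
\newcommand{\bg}{\mathbf g}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\nS}{\nabla_{\Sigma}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Capa}{Cap}
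\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}

\title[Regularity criteria for a charged liquid drop]{Regularity criteria for the motion of a charged liquid drop without assumptions on its shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the free boundary Euler equations for a charged conducting drop with surface tension in three dimensions. Julin and La Manna proved that a solution stays smooth as long as its shape is bounded in $C^{1,\alpha}$, its velocity is uniformly Lipschitz and its normal velocity is bounded in $H^2$. We show that no assumption on the shape or on the normal velocity is needed, and that the Lipschitz bound can be weakened. It is enough that the Lipschitz constant of the velocity is integrable in time, or that its log-Lipschitz constant is of class $L\log L$ in time. In particular, a Taylor cone cannot form while the velocity stays log-Lipschitz. We also obtain a criterion of Beale--Kato--Majda type. In none of these criteria can integrability in time be replaced by a weak $L^1$ bound.
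\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

\subsection{State-of-the-art}

The surface of a charged conducting drop is pulled inwards by surface tension and pushed outwards by the electric field. Rayleigh \cite{Ray} found the charge at which the round drop loses stability, and Taylor \cite{Tay} found a cone on which the two forces balance. Formal and numerical arguments, for instance those of Zubarev \cite{Zub}, indicate that an inviscid liquid may form such a cone at a finite time $T$, with a velocity gradient of order $(T-t)^{-1}$. We ask which quantities have to blow up when this, or any other singularity, occurs.

The work closest to ours is by Julin and La Manna \cite{JL}. They prove that the drop stays smooth under three bounds, all uniform in time: on the shape in $C^{1,\alpha}$, on the velocity gradient in $L^\infty$, and on the normal velocity in $H^2$. In view of Taylor cones they expect that $C^{1,\alpha}$ cannot be relaxed to Lipschitz regularity. They leave open whether the two conditions on the velocity can be weakened.

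More is known when there is no charge. For the local theory with surface tension we refer to \cite{CS,Sch,SZ}. Breakdown criteria for graphs were given by de Poyferr\'e and Nguyen \cite{PN} in the irrotational case, and by C.~Luo and Zhou \cite{LZ} with vorticity. In general domains Hao, T.~Luo and Yang \cite{HLY} allow the velocity gradient to be in $L^1_tL^\infty_x$, and replace it by the vorticity if the domain is simply connected. In return they need bounds on the mean curvature in $H^{3/2}$ and on the normal velocity in $H^{5/2}$. T.~Luo and Yang \cite{LY1} lower these to $H^{1/2}$ and $H^2$ when the velocity gradient is bounded uniformly in time. Without surface tension, see Ginsberg \cite{Gin} and Ifrim, Pineau, Tataru and Taylor \cite{IPTT}. Each of these criteria assumes that the free surface stays at least $C^{1,\alpha}$-regular.

\subsection{Statement of the Main Theorem}

Let $\Omega_0\subset\R^3$ be a smooth, bounded and connected open set, and let $Q>0$. We denote by $U$ the capacitary potential of the fluid domain $\Omega_t$. It equals $1$ on $\overline\Omega_t$, is harmonic outside and vanishes at infinity. We set $\Capa(\Omega_t)=\frac12\int|\nabla U|^2dx$ and $\kappa(t)=Q/(2\Capa(\Omega_t)^2)$. With $\D_t=\pa_t+v\cdot\nabla$ the equations are
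\begin{equation}\label{system}
\begin{cases}
\D_tv+\nabla p=0,\quad \Div v=0&\text{in }\Omega_t,\\
p=H-\kappa|\nabla U|^2&\text{on }\Sigma_t=\pa\Omega_t,\\
\Sigma_t\text{ has normal velocity }v_n=v\cdot\nu .
\end{cases}
\end{equation}
Here $\nu$ is the outer normal and $H$ is the sum of the principal curvatures. The energy
\begin{equation}\label{energy}
\frac12\int_{\Omega_t}|v|^2dx+\Ha^2(\Sigma_t)+\frac{Q}{\Capa(\Omega_t)}
\end{equation}
is conserved.

We always consider a smooth solution on $[0,T)$ with $T<\infty$. We call it \emph{regular up to $T$} if the sets $\Omega_t$ satisfy a uniform interior and exterior ball condition and, for every $l\ge1$, the energy
\[
\hat E_l(t)=\sum_{k=0}^l\|\D_t^{l+1-k}v\|^2_{H^{3k/2}(\Omega_t)}+\|v\|^2_{H^{\lfloor 3(l+1)/2\rfloor}(\Omega_t)}
\]
of \cite{JL} is bounded on $[0,T)$. The Lipschitz and log-Lipschitz constants of the velocity are
\[
\Lip(v;S)=\sup_{x\ne y\in S}\frac{|v(x)-v(y)|}{|x-y|},\qquad
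[v]_{LL}=\sup_{x\ne y\in\Omega_t}\frac{|v(x)-v(y)|}{|x-y|\log(e+|x-y|^{-1})}.
\]

\begin{mtheorem}
A smooth solution of \eqref{system} on $[0,T)$ is regular up to $T$ if it satisfies any one of the following conditions:
\begin{enumerate}
\item[(i)] $\displaystyle\int_0^T\Lip(v;\Omega_t)\,dt<\infty$;
\item[(ii)] $\displaystyle\int_0^T[v]_{LL}\,\log\big(e+[v]_{LL}\big)\,dt<\infty$;
\item[(iii)] $\displaystyle\int_0^T\big(\|\curl v\|_{L^\infty(\Omega_t)}+\Lip(v;\Sigma_t)\big)\,dt<\infty$.
\end{enumerate}
\end{mtheorem}

The hypotheses of \cite{JL} imply (i). They still do so if the bound on $v_n$ is dropped, if $C^{1,\alpha}$ is replaced by Lipschitz, and if $\|\nabla v\|_{L^\infty}$ is only integrable in time. Thus the $C^{1,\alpha}$ condition is not needed in that theorem. Condition (ii) holds whenever $[v]_{LL}\in L^q(0,T)$ for some $q>1$. Such a bound does not keep the flow map Lipschitz, so in this case cones have to be excluded by the dynamics.

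The integrability in time cannot be relaxed to weak $L^1$. To see this, take the classical collapsing shell $\Omega_t=\{a(t)<|x|<b(t)\}$, with $b^3=1+a^3$ and $v=a^2\dot a\,x/|x|^3$. As long as $\dot a\neq0$, the system \eqref{system} reduces to the conservation of
\[
2\pi a^3\dot a^2(1-a/b)+4\pi(a^2+b^2)+Q/(2\pi b).
\]
If $-\dot a(0)$ is large, then $a^3\dot a^2\simeq1$ and the cavity closes at a time $T$, with $a\simeq(T-t)^{2/5}$. All three integrands in the Main Theorem are then comparable to $(T-t)^{-1}$. For a non-radial collapse without charge, with the same rate for $\nabla v$, see \cite{LY2}.

The Main Theorem rests on two quantitative results, for which we need one definition.

\begin{definition}
A smooth open set $\Omega$ is \emph{$(\e,r)$-flat} if for every $x\in\pa\Omega$ there are Euclidean coordinates centred at $x$ and a function $\phi:\R^2\to\R$ with Lipschitz constant at most $\e$ such that $\Omega\cap B_r=\{x_3>\phi(x')\}\cap B_r$.
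\end{definition}

Below $\e_0,\e_1>0$ and $N$ are absolute constants, and $C_*$ depends only on $\Omega_0$, $v(\cdot,0)$, $Q$ and $T$. We set
\[
L(t)=1+\|\nabla v\|_{L^\infty(\Omega_t)},\qquad \ell(t)=1+\Lip(v;\Omega_t),
\]
\[
F(t)=1+\|v\|_{H^3(\Omega_t)}^2+\|\D_t^2v\|^2_{L^2(\Omega_t)}+\|\nabla^2p\|^2_{L^2(\Sigma_t)}.
\]

\begin{theorem}\label{thm:A}
Let $t_1<T$ and $r\le1$. If $\Omega_t$ is $(\e_0,r)$-flat for all $t\le t_1$, then
\[
\sup_{[0,t_1]}F\le C_*\Big(r^{-1}\exp\int_0^{t_1}L\,dt\Big)^N.
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Let $t_1<T$ and $\tau\le1$. Assume that $\int_I\ell\,dt<\e_1$ for every interval $I\subset[0,t_1]$ of length at most $\tau$. Then $\Omega_t$ is $(\e_0,r)$-flat for all $t\le t_1$, where
\[
r^{-1}\le C_*\Big(\tau^{-1}\exp\int_0^{t_1}\ell\,dt\Big)^N.
\]
\end{theorem}

The difference quotients in (i)--(iii) are taken in $\R^3$, so they also detect self-contact of the surface. In terms of $\|\nabla v\|_{L^\infty}$ we have the following.

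\begin{corollary}\label{cor}
Assume that the solution is not regular up to $T$.
\begin{enumerate}
\item[(a)] Either $\int_0^T\|\nabla v\|_{L^\infty(\Omega_t)}dt=\infty$, or two distinct particles of $\overline\Omega_0$ collide at time $T$.
\item[(b)] If all $\Omega_t$ are $(\e_0,r)$-flat with the same $r$, then $\int_0^T[v]_{LL}\,dt=\infty$. Moreover, for an absolute $c>0$ and some constant $C'$,
\[
\int_0^t\|\nabla v\|_{L^\infty(\Omega_s)}\,ds\ge c\log\frac1{T-t}-C'\qquad\text{for all }t<T.
\]
\end{enumerate}
\end{corollary}

By (b), the factor $\log(e+[v]_{LL})$ in (ii) can be dropped if the shape stays uniformly $C^1$. We have not been able to decide whether it can be dropped in general. Like \cite{JL}, we prove a priori estimates and do not address local existence. Under the short time existence assumed there, a solution which is regular up to $T$ continues beyond $T$. Our estimates for $F$ and $r$ hold for $Q=0$ as well.

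\subsection{Overview of the proof and the structure of the paper}

For Theorem \ref{thm:A} we differentiate the equations along the flow, as in \cite{CS,JL,Sch}. We do this in the weak formulation, where the potential energy and the volume constraint are functions of the flow map. Their variations contain only first derivatives of the vector fields and no curvature. We apply the resulting identities first at the level $v\in H^{3/2}$ and then at the level $v\in H^3$.

The hardest error term has the form $\int\D_tp\;g\,dx$, with $g$ quadratic in $\nabla v$ or in $\nabla^2p$. We bound it by $L$ times the energy, with an absolute constant and without a logarithmic loss. The tools are Dahlberg's bilinear estimate \cite{D2} and the way in which it is applied to commutators by Kenig, Lin and Shen \cite{KLS,Shen}.

For Theorem \ref{thm:B} we observe that time integrals of the pressure are controlled by the kinetic energy and the distortion of the flow map. After averaging in time, the surface therefore almost solves a prescribed mean curvature equation. The electric term in this equation has a sign, and a reverse H\"older inequality makes it subcritical. It follows that the scale at which the surface is flat can shrink only by a fixed factor while $\int\ell\,dt$ grows by $\e_1$.

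\textbf{Section 2} collects notation and known results, and \textbf{Section 3} contains the elliptic estimates. In \textbf{Section 4} we derive the energy identities, and in \textbf{Section 5} we estimate their main error terms. The lower order energy is bounded in \textbf{Section 6}. Theorem \ref{thm:A} is proved in \textbf{Section 7} and Theorem \ref{thm:B} in \textbf{Section 8}. In \textbf{Section 9} we combine them to bound $F$. The theorem of \cite{JL} then gives the estimates of higher order.

\section{Notation and preliminary results}

We usually omit the index $t$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\Sigma}$ for the norms of $L^q(\Omega)$ and $L^q(\Sigma)$. Sobolev norms are taken over $\Omega$ unless stated otherwise. The tangential gradient is $\nS$, the second fundamental form is $B=\nS\nu$, and $d$ is the distance to the boundary. We set $(\nabla v)_{ij}=\pa_jv^i$ and
\[
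\omega=\curl v,\qquad f=\tr\big((\nabla v)^2\big)=-\Delta p,\qquad v_k=\D_t^{k-1}v,\qquad \dot p=\D_tp .
\]
Thus $v_1=v$ and $v_2=-\nabla p$.

The letters $C,c,N$ denote positive absolute constants. The number $\e_0$ is subject to finitely many absolute smallness conditions. In Sections 2--7 we work under the assumptions of Theorem \ref{thm:A} and put $\Lambda=\sup_{[0,t_1]}F$. The letter $P$ stands for any number of the form
\[
P=C_*\Big(r^{-1}\log(e+\Lambda)\,\exp\int_0^{t_1}L\,dt\Big)^N .
\]
It may change from line to line, but it does not depend on $t\in[0,t_1]$. We have to keep the constants in front of top order terms absolute. Lower order terms may carry a factor $P$, because $PX^\theta\le cX+P$ for $\theta<1$ and any $c$.

The volume of $\Omega$ is constant. By \eqref{energy}, the quantities $\|v\|_2$, $\Ha^2(\Sigma)$ and $1/\Capa(\Omega)$ are at most $C_*$. The flow stretches curves by at most $\exp\int L\,dt$, and $\D_t\omega=\nabla v\,\omega$. Hence
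\[
\operatorname{diam}\Omega+\|\omega\|_\infty\le P .
\]
We fix a ball $\Ball$ of radius $P$ containing the $2$-neighbourhood of $\Omega$.

\subsection{Charts and extension}

Let $r_1=r/100$ and let $\{x_j\}$ be a maximal $r_1/4$-separated subset of $\Sigma$. It has at most $P$ points, and the balls $B_r(x_j)$ overlap at most $C$ times. After cutting off the graph function at $x_j$, the set $\Omega$ coincides in $B_{r/2}(x_j)$ with $G_j=\{x_3>\phi_j(x')\}$, where $\phi_j\in C_c^\infty(\R^2)$ and $|\nabla\phi_j|\le C\e_0$. With $z=x_3-\phi_j(x')$ and $1\le k\le 6$ let
\[
\Omega_j^k=\{|x'|<kr_1,\ 0<z<kr_1\},\qquad \Sigma_j^k=\{|x'|<kr_1,\ z=0\}.
\]
In these sets $z\simeq d$ and $|\nu+e_3|\le C\e_0$. The sets $\Omega_j^1$ cover $\Omega\cap\{d<r_1/2\}$.

We denote by $\chi_k$ a cut-off function which equals $1$ on $\Omega^k_j$, vanishes on $G_j\setminus\Omega_j^{k+1}$, and satisfies $|\nabla^i\chi_k|\le Cr^{-i}$. We also fix a partition of unity $\theta_j$ on $\Sigma$, subordinate to the sets $\Sigma_j^1$, with $|\nS\theta_j|\le C/r$. The same construction applies on the exterior side of $\Sigma$.

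A function $g$ supported in $\overline{\Omega^6_j}$ is the $x_3$-derivative of $-\int_{x_3}^\infty g$, whose $L^q$-norm is at most $r\|g\|_q$. Therefore $\Delta Y=\Div\bg$ implies
\begin{equation}\label{cutoff}
\Delta(\chi_kY)=\Div\bg',\qquad \|\bg'\|_{L^q(G_j)}\le C\|\bg\|_{L^q(\Omega_j^{k+1})}+Cr^{-1}\|Y\|_{L^q(\Omega_j^{k+1})}.
\end{equation}

On the dilated set $r^{-1}\Omega$, Stein's extension operator \cite[Ch.~VI]{St} is bounded on $W^{k,q}$, for $k\le3$ and $1\le q\le\infty$, with absolute norm. Scaling back we get an extension $Y\mapsto\tilde Y$, supported in $\Ball$, with norm at most $C$ on $L^\infty$ and at most $Cr^{-k}$ on $W^{k,q}$. So the usual Sobolev, trace and interpolation inequalities hold in $\Omega$, and likewise in $\Ball\setminus\overline\Omega$, with constant $P$. The same scaling gives
\begin{equation}\label{GN}
\|\nabla Y\|_4^2\le C\|Y\|_\infty\big(\|\nabla^2Y\|_2+P\|Y\|_{H^1}\big).
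\end{equation}

\subsection{The Laplacian above a flat graph}

Let $G=\{x_3>\phi\}$ be one of the sets $G_j$. The functions $w,h,M$ on $G$ considered below are smooth up to the boundary, and their derivatives of order $k\ge0$ are $O(|x|^{-2-k})$. This includes harmonic extensions of data in $C_c^\infty(\pa G)$. For $y\in\pa G$ let $\Gamma(y)$ be the upward cone of aperture $\pi/4$ with vertex $y$, and set
\[
h^*(y)=\sup_{\Gamma(y)}|h|,\qquad Sh(y)=\Big(\int_{\Gamma(y)}|\nabla h|^2d^{-1}dx\Big)^{1/2}.
\]

\begin{proposition}\label{prop:lin}
\begin{enumerate}
\item[(a)] Let $\frac{12}{11}\le q\le12$. If $w=0$ on $\pa G$ and $\Delta w=\Div\bg$, then, with norms over $G$,
\[
\|\nabla w\|_{L^q}\le C\|\bg\|_{L^q},\qquad \|\nabla^2w\|_{L^q}\le C\|\Delta w\|_{L^q}+C\big\||\nabla^2\phi||\nabla w|\big\|_{L^q}.
\]
\item[(b)] Let $\frac87\le q\le8$. If $h$ is harmonic, then
\[
\|h\|_{L^{3q/2}(G)}+\|Sh\|_{L^q(\pa G)}\le C\|h^*\|_{L^q(\pa G)}\le C\|h\|_{L^q(\pa G)}
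\]
and $\|(\nabla h)^*\|_{L^3(\pa G)}\le C\|\nabla_{\pa G}h\|_{L^3(\pa G)}$.
\item[(c)] There is a smooth function $\delta\simeq d$ on $G$, with $|\nabla\delta|\simeq1$, which has the following property. If $M$ is harmonic, $|M|\le1$ and $K=|\nabla M|+|\nabla^2\delta|$, then
\[
\int_GdK^2|w|\le C\int_{\pa G}w^*,\qquad \int_GdK|\nabla h||w|\le C\int_{\pa G}Sh\;w^* .
\]
\end{enumerate}
\end{proposition}

These facts are classical. Part (a) follows from the Calder\'on--Zygmund estimates in a half space, by using the coordinates $(x',z)$ and absorbing terms of size $\e_0$. In (b), the maximal function estimates come from the method of layer potentials for graphs of small slope \cite{Cal,FJR}, and the estimate for $Sh$ is Dahlberg's \cite{D1}. The $L^{3q/2}$ bound follows by integrating $|h|\le\min\{h^*,Cd^{-2/q}\|h^*\|_{L^q}\}$ along vertical lines. In (c), $\delta$ is the adapted distance of \cite{D2}, and $dK^2dx$ is a Carleson measure by \cite{D1,D2}. The two inequalities are Carleson's embedding and the tent space inequality of \cite[Theorem 1]{CMS}.

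Suppose that $w=0$ on $\pa G$ and $\Delta w=g_1+g_2$. For harmonic $h$ we have $\int_{\pa G}h\,\pa_\nu w=\int_Gh\Delta w$. Hence (b), with $q=3$ and with $q=8/7$, gives
\begin{equation}\label{normal}
\begin{split}
\|\pa_\nu w\|_{L^{3/2}(\pa G)}&\le C\Big\|\int_0^\infty|g_1|\,dz\Big\|_{L^{3/2}(\R^2)}+C\|g_2\|_{L^{9/7}(G)},\\
\|\pa_\nu w\|_{L^{8}(\pa G)}&\le C\|\Delta w\|_{L^{12/5}(G)}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:global}
\begin{enumerate}
\item[(a)] It holds that $\|\nabla U\|_{L^{12}(\Ball)}+\|\nabla U\|_{8,\Sigma}\le P$.
\item[(b)] Let $\Pi$ be the orthogonal projection of $L^2(\R^3\setminus\overline\Omega;\R^3)$ onto the gradients of functions in $\dot H^1_0(\R^3\setminus\overline\Omega)$. If $\bg$ is supported in $\Ball$ and $\frac{12}{11}\le q\le12$, then $\|\Pi\bg\|_{L^q(\Ball\setminus\Omega)}\le P\|\bg\|_{L^q}$.
\item[(c)] If $u=0$ on $\Sigma$, then $\|u\|_{H^1}+\|\pa_\nu u\|_{3/2,\Sigma}\le P\|\Delta u\|_{9/7}$. If $\Phi$ is harmonic in $\Omega$, then $\|\Phi\|_2\le P\|\Phi\|_{3,\Sigma}$.
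\end{enumerate}
\end{lemma}

\begin{proof}
Away from $\Sigma$ we use interior estimates. For (a), recall that $0\le U\le1$. Apply \eqref{cutoff} and Proposition \ref{prop:lin}(a) to $\chi_2(1-U)$, and then \eqref{normal} to $\chi_1(1-U)$.

For (b), write $\Pi\bg=\nabla w$, so that $\|w\|_{L^6}\le C\|\bg\|_{L^2}$. By \eqref{cutoff} and Proposition \ref{prop:lin}(a), local $L^q$-norms of $\nabla w$ are bounded by $P$ times those of $\bg$ and $w$. This proves the claim for $2\le q\le6$. The case $q=6$ bounds $w$ in $L^\infty$, which gives the claim for $6\le q\le12$. The range $q<2$ follows by duality.

The first part of (c) follows from the energy estimate and from \eqref{normal} applied to $\chi_1u$. The second follows from the first, since $\int_\Omega\Phi\Delta u=\int_\Sigma\Phi\,\pa_\nu u$.
\end{proof}

\subsection{The criterion of Julin and La Manna}

We use the following result only in Section 9.

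\begin{theorem}[{\cite[Main Theorem]{JL}}]\label{thm:JL}
Let $\Gamma$ be the boundary of a smooth compact set which satisfies the interior and exterior ball condition with radius $\eta$. Consider a smooth solution of \eqref{system} on $[0,T)$ such that $\Sigma_t=\{x+h(x,t)\nu_\Gamma(x):x\in\Gamma\}$ and $\sup_{t<T}\|h\|_{L^\infty(\Gamma)}<\eta$. If
\[
\sup_{t<T}\big(\|h\|_{C^{1,\alpha}(\Gamma)}+\|\nabla v\|_{L^\infty(\Omega_t)}+\|v_n\|_{H^2(\Sigma_t)}\big)<\infty
\]
for some $\alpha>0$, then every $\hat E_l$ is bounded on $[0,T)$.
\end{theorem}

\section{Elliptic estimates}

All functions and fields in this section are smooth up to the boundary.

\subsection{Estimates for vector fields}

Given a tensor field $Y$ on $\Omega$, we write in each chart
\begin{equation}\label{decomp}
\chi_5Y=h_j+R_j,\qquad \Delta h_j=0\ \text{ in }G_j,\qquad R_j=0\ \text{ on }\pa G_j .
\end{equation}
By Proposition \ref{prop:lin}(b),
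\begin{equation}\label{hstar}
\sum_j\|h_j^*\|^2_{L^2}\le C\|Y\|_{2,\Sigma}^2 .
\end{equation}
The remainders will enter through the quantity
\[
\Rem(Y)=\sum_j\int_{\Omega^3_j}\frac{|R_j|\,(|R_j|+|Y|)}{d}\,dx .
\]

\begin{lemma}\label{lem:dec}
Let $\Delta Y=\Div\bg$ in $\Omega$. For $\frac65\le q\le2$ and $0<s\le1$,
\begin{align}
\|\nabla R_j\|_{L^q(G_j)}&\le P\big(\|\bg\|_q+\|Y\|_2\big),\label{dec1}\\
\|Y\|_3&\le P\big(\|Y\|_{2,\Sigma}+\|\bg\|_{3/2}+\|Y\|_2\big),\label{dec2}\\
\|Y\|_2&\le P\big(s^{1/2}\|Y\|_{2,\Sigma}+s\|\bg\|_2+s^{-1}\|dY\|_2\big).\label{dec3}
\end{align}
If $Y$ is harmonic, then $|R_j|\le P\|Y\|_2$ in $\Omega_j^3$.
\end{lemma}

\begin{proof}
The bound \eqref{dec1} follows from \eqref{cutoff} and Proposition \ref{prop:lin}(a). For \eqref{dec2} we use $\|h_j\|_{L^3}\le C\|h_j^*\|_{L^2}$, $\|R_j\|_{L^3}\le C\|\nabla R_j\|_{L^{3/2}}$ and interior estimates. For $s<r_1/2$, integration along vertical lines gives
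\[
\|Y\|_{L^2(\{d<s\})}\le C\sum_j\big(s^{1/2}\|h_j^*\|_{L^2}+s\|\nabla R_j\|_{L^2}\big)\le P\big(s^{1/2}\|Y\|_{2,\Sigma}+s\|\bg\|_2+s\|Y\|_2\big).
\]
We add $\|Y\|_{L^2(\{d\ge s\})}\le s^{-1}\|dY\|_2$ and replace $s$ by $s/P$, with $P$ so large that the term containing $\|Y\|_2$ can be absorbed. This gives \eqref{dec3}.

If $Y$ is harmonic, then $|R_j|$, extended by zero, is subharmonic in $\{|x'|<5r_1,\ z<5r_1\}$. The last claim follows from the mean value inequality and \eqref{dec1}.
\end{proof}

For a vector field $Z$ let
\[
\mathcal A(Z)=\int_\Sigma|(\nS Z)^T\nu|^2+2\,\nu\cdot(\pa_{\xi_1}Z\times\pa_{\xi_2}Z)\,d\Ha^2,
\]
where $\xi_1,\xi_2$ is an orthonormal tangent frame with $\xi_1\times\xi_2=\nu$.

\begin{lemma}\label{lem:rellich}
It holds that
\[
\|\nabla Z\|_{2,\Sigma}^2\le C\mathcal A(Z)+C\|\curl Z\|^2_{2,\Sigma}+P\|Z\|_{H^1}\big(\|Z\|_{H^1}+\|\Delta Z\|_2\big).
\]
\end{lemma}

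\begin{proof}
Denote the last term by $e$. In a chart, let $w$ be a component of $Z$ and $\nabla'=(\pa_1,\pa_2)$. We integrate Rellich's identity $\Div(|\nabla w|^2e_3-2\pa_3w\nabla w)=-2\pa_3w\,\Delta w$ against $\chi_1$ and obtain
\[
\Big|\int_\Sigma\chi_1\big(|\pa_3w|^2-|\nabla'w|^2\big)\Big|\le C\e_0\int_\Sigma\chi_1|\nabla w|^2+e .
\]
So $\int_\Sigma\chi_1|\nabla Z|^2\le C\int_\Sigma\chi_1(|\pa_3Z^1|^2+|\pa_3Z^2|^2+|\nabla'Z^3|^2)+Ce$. For $i=1,2$ we have $|\pa_3Z^i|\le|\pa_iZ^3|+|\curl Z|$. Moreover $|\nabla'Z^3|\le|(\nS Z)^T\nu|+C\e_0|\nabla Z|$. Summing over the charts gives the claim with $\int_\Sigma|(\nS Z)^T\nu|^2$ in place of $\mathcal A(Z)$.

In a chart, $\nu\cdot(\pa_{\xi_1}Z\times\pa_{\xi_2}Z)\,d\Ha^2$ differs from the form $\pm dZ^1\wedge dZ^2$ by at most $C\e_0|\nabla Z|^2d\Ha^2$. By Stokes' theorem, $|\int_\Sigma\theta_j\,dZ^1\wedge dZ^2|\le Cr^{-1}\int_{\Sigma^1_j}|Z||\nabla Z|$. Hence the second part of $\mathcal A(Z)$ is bounded by $C\e_0\|\nabla Z\|^2_{2,\Sigma}+P\|Z\|^2_{H^1}$, and the lemma follows.
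\end{proof}

\subsection{Estimates for functions}

\begin{lemma}\label{lem:fried}
If $w$ has compact support in $\overline G$ and $\Delta w=\Div\bg$, then
\[
\|\nabla w\|_{L^2(G)}\le C\big(\|\pa_3w\|_{L^2(G)}+\|\bg\|_{L^2(G)}\big).
\]
\end{lemma}

\begin{proof}
In a half space we write $w=w_0+h$, where $w_0$ has zero trace and $h$ is harmonic. Then $\|\nabla w_0\|_{L^2}\le\|\bg\|_{L^2}$, and $\|\nabla h\|_{L^2}^2=2\|\pa_3h\|_{L^2}^2$ by Plancherel's theorem. In general we pass to the coordinates $(x',z)$. This preserves $\pa_3$ and adds to $\bg$ a term of size $C\e_0(|\nabla w|+|\bg|)$, which we absorb.
\end{proof}

The next lemma is a form of Dahlberg's bilinear estimate \cite{D2}. We include its short proof.

\begin{lemma}\label{lem:tri}
Let $M,h,k$ be harmonic in $G$ with $|M|\le1$, and let $0\le\chi\le1$ be smooth. For $q\in\{\frac32,2\}$ and $q'=q/(q-1)$,
\[
\Big|\int_G\chi hk\,\pa_iM\Big|\le C\|h^*\|_{L^q}\|k^*\|_{L^{q'}}+C\int_G|\nabla\chi||hk| .
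\]
\end{lemma}

\begin{proof}
Let $n=\nabla\delta/|\nabla\delta|^2$ and $\Theta=(n\cdot\nabla M)e_i-\pa_iM\,n-n_i\nabla M$. Then $\Theta\cdot\nabla\delta=-\pa_iM$. Since $\Delta M=0$, the second derivatives of $M$ cancel in $\Div\Theta$, and so $|\Div\Theta|\le C|\nabla^2\delta||\nabla M|$. With $w=\chi hk$ we get
\[
\Big|\int_Gw\,\pa_iM\Big|=\Big|\int_G\delta\Div(w\Theta)\Big|\le C\int_Gd|\nabla M|\big(|\nabla w|+|\nabla^2\delta||w|\big).
\]
We conclude by Proposition \ref{prop:lin}(b),(c) and by $d|\nabla M|\le C$.
\end{proof}

We say that $g$ is \emph{quadratic in $Y$} if it is a quadratic form in the components of $Y$ with constant coefficients of absolute size. The following estimate is the main result of this section.

\begin{proposition}\label{prop:hess}
Let $g$ be quadratic in $Y$. If $\Delta u=g$ in $\Omega$ and $u=0$ on $\Sigma$, then
\[
\|\nS\nabla u\|_{1,\Sigma}\le C\|Y\|^2_{2,\Sigma}+C\Rem(Y)+\big(C\|B\|_{3,\Sigma}+P\big)\|\pa_\nu u\|_{3/2,\Sigma}+P\big(\|Y\|_2^2+\|\nabla u\|_2\big).
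\]
\end{proposition}

\begin{proof}
On $\Sigma$ we have $\nabla u=\pa_\nu u\,\nu$, so it is enough to bound $\nS\pa_\nu u$. This is the tangential part of $\nabla^2u\,\nu$. Fix a chart and a smooth tangent field $m$, supported in $\Sigma^1_j$, with $|m|\le1$. Let $M$ be the harmonic extension of $m$ to $G=G_j$, and let $w=\chi_2u$. Green's formula for $M^i$ and $\pa_iw$, together with $M\cdot\nu=0$ on $\pa G$, gives
\begin{equation}\label{green}
\int_\Sigma m\cdot\nS\pa_\nu u=\int_{\pa G}\pa_\nu w\;\nu\cdot\pa_\nu M-\int_G\Div M\,\Delta w .
\end{equation}

Let $a$ and $b$ be the harmonic extensions of $\pa_\nu w$ and $\chi_3\nu$. The function $b\cdot M$ vanishes on $\pa G$, and therefore $\int_{\pa G}a\,\pa_\nu(b\cdot M)=\int_Ga\,\Delta(b\cdot M)$. So the first term on the right of \eqref{green} equals
\[
2\int_Ga\,\nabla b:\nabla M-\int_{\pa G}a\,m\cdot\pa_\nu b .
\]
By Lemma \ref{lem:tri} and Proposition \ref{prop:lin}(b), this is bounded by
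\[
C\|a^*\|_{L^{3/2}}\|(\nabla b)^*\|_{L^3}\le \|\pa_\nu u\|_{L^{3/2}(\Sigma^3_j)}\big(C\|B\|_{L^3(\Sigma_j^4)}+P\big).
\]

In the second term we have $\Delta w=\chi_2g+2\nabla\chi_2\cdot\nabla u+u\Delta\chi_2$. Since $M=0$ on $\pa G\setminus\Sigma_j^1$, Caccioppoli's inequality bounds $\nabla M$ in $L^2(\Omega_j^3\setminus\Omega^2_j)$ by $P$. Hence the terms with derivatives of $\chi_2$ contribute at most $P\|\nabla u\|_2$. In $\chi_2g$ we replace $Y$ by $h_j$ from \eqref{decomp}. As $|\nabla M|\le C/d$, the error is at most $C$ times the $j$th term of $\Rem(Y)$. By Lemma \ref{lem:tri}, what remains is bounded by
\[
C\|h_j^*\|_{L^2}^2+Cr^{-1}\int_{\Omega_j^3}|h_j|^2\le C\|h_j^*\|_{L^2}^2+P\|Y\|_2^2+C\int_{\Omega_j^3}\frac{|R_j|^2}d .
\]
We take the supremum over $m$ and sum over $j$, using \eqref{hstar}, H\"older's inequality and the bounded overlap of the charts.
\end{proof}

\section{Useful formulas}

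We write the potential energy as $V=A+V^e$, where $A(\Omega)=\Ha^2(\pa\Omega)$ and $V^e(\Omega)=Q/\Capa(\Omega)$. For Lipschitz fields $\zeta_1,\dots,\zeta_k$ on $\overline\Omega$ we set
\[
V(\zeta_1,\dots,\zeta_k)=\pa_{s_1}\cdots\pa_{s_k}\big|_{s=0}\,V\Big(\big(\mathrm{id}+\textstyle\sum_i s_i\zeta_i\big)(\Omega)\Big),
\]
and similarly for $A$ and $V^e$. These multilinear forms depend only on the boundary values of the fields. Let $J(\zeta_1,\dots,\zeta_k)$ be the same derivative of the function $\det(I+\sum_i s_i\nabla\zeta_i)$. Thus
\[
J(\zeta)=\Div\zeta,\qquad J(\zeta_1,\zeta_2)=\Div\zeta_1\Div\zeta_2-\tr(\nabla\zeta_1\nabla\zeta_2).
\]
The third derivative is trilinear in the gradients, and the fourth vanishes.

\begin{lemma}\label{lem:var}
We have $A(Z,Z)=\mathcal A(Z)$. For $k\le4$ and $\sum_i1/q_i\le5/6$,
\[
|A(\zeta_1,\dots,\zeta_k)|\le C\int_\Sigma\prod_i|\nS\zeta_i|,\qquad |V^e(\zeta_1,\dots,\zeta_k)|\le P\prod_i\|\zeta_i\|_{W^{1,q_i}} .
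\]
\end{lemma}

\begin{proof}
Let $\zeta=\sum_i s_i\zeta_i$. The claims on $A$ follow by differentiating the area element $|(\xi_1+\pa_{\xi_1}\zeta)\times(\xi_2+\pa_{\xi_2}\zeta)|$.

For the capacity we extend $\zeta$ and pull back by $\mathrm{id}+\tilde\zeta$. Twice the capacity of the deformed set is then the minimum of $\int(I+a)\nabla u\cdot\nabla u$ over $u\in U+\dot H_0^1(\R^3\setminus\overline\Omega)$, where
\[
I+a=\det(I+\nabla\tilde\zeta)\,(I+\nabla\tilde\zeta)^{-1}(I+\nabla\tilde\zeta)^{-T}.
\]
Since $\Pi\nabla U=0$, the gradient of the minimizer is $(I+\Pi a)^{-1}\nabla U$. For small $s$ the minimum therefore equals
\[
\int|\nabla U|^2+\sum_{n\ge0}(-1)^n\int a(\Pi a)^n\nabla U\cdot\nabla U .
\]
Its mixed derivative at $s=0$ is a finite sum of terms $\int a_1\Pi a_2\cdots\Pi a_n\nabla U\cdot\nabla U$. Here $|a_l|\le C\prod_{i\in I_l}|\nabla\tilde\zeta_i|$ for a partition $I_1,\dots,I_n$ of $\{1,\dots,k\}$. We estimate these terms by H\"older's inequality and Lemma \ref{lem:global}(a),(b). This is possible because all reciprocal exponents lie between $\frac1{12}$ and $\frac1{12}+\frac56=\frac{11}{12}$. The chain rule gives the bound for $V^e$.
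\end{proof}

We abbreviate $V_{112}=V(v_1,v_1,v_2)$, $J_{13}=J(v_1,v_3)$ and so on. Define
\begin{align*}
\En_0&=\|v_2\|_2^2+V_{11}+\int_\Omega pf,\\
\En_1&=\|v_3\|_2^2+V_{22}+2V_{112}-\int_\Omega\big(2\dot pJ_3+pJ_{22}+2pJ_{112}\big).
\end{align*}

\begin{lemma}\label{lem:id}
It holds that
\begin{align}
\frac{d}{dt}\En_0&=V_{111}+\int_\Omega\big(3\dot pf-pJ_{111}\big),\label{id0}\\
\frac{d}{dt}\En_1&=5V_{122}+2V_{1112}+5\int_\Omega\big(\dot p\,(J_{22}+2J_{13}+2J_{112})-pJ_{122}\big).\label{id1}
\end{align}
\end{lemma}

\begin{proof}
The forms above are derivatives of $V$ and of the Jacobian with respect to the flow map. By the chain rule, the material derivative of $V_{i_1\dots i_k}$ or $J_{i_1\dots i_k}$ is the sum of the term with an extra index $1$ and of the $k$ terms in which one index is raised by one. Starting from $J_1=0$ we get
\begin{equation}\label{constraint}
J_2=-J_{11}=f,\qquad J_3=-3J_{12}-J_{111},\qquad \D_tJ_3=-3J_{22}-3J_{13}-6J_{112}.
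\end{equation}

By the first variation formulas for area and capacity, the boundary condition for $p$ means that $V(\zeta)=\int_\Sigma p\,\zeta\cdot\nu$. Hence
\begin{equation}\label{weak}
\int_\Omega v_2\cdot\zeta+V(\zeta)=\int_\Omega pJ(\zeta)\qquad\text{for all }\zeta .
\end{equation}
We differentiate \eqref{weak} in time for fields with $\D_t\zeta=0$, and afterwards choose $\zeta=v_2$ at the given time. This yields
\[
\int_\Omega v_3\cdot v_2+V_{12}=\int_\Omega(\dot pf+pJ_{12}).
\]
Since $2V_{12}=\frac d{dt}V_{11}-V_{111}$ and $2J_{12}=-\D_tf-J_{111}$, we obtain \eqref{id0}.

Differentiating twice and choosing $\zeta=v_3$ yields
\[
\int_\Omega v_4\cdot v_3+V_{23}+V_{113}=\int_\Omega\big(\D_t\dot p\,J_3+2\dot pJ_{13}+p(J_{23}+J_{113})\big).
\]
We have $2(V_{23}+V_{113})=\frac d{dt}(V_{22}+2V_{112})-5V_{122}-2V_{1112}$. The same identity holds for $J$, with $J_{1112}=0$. Finally $\D_t\dot p\,J_3=\D_t(\dot pJ_3)-\dot p\,\D_tJ_3$. Inserting these and \eqref{constraint} gives \eqref{id1}.
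\end{proof}

We also need formulas for $\dot p$. Note that $\Div(\nabla v\,\zeta)=\tr(\nabla v\nabla\zeta)$ for every field $\zeta$. From $v_2=-\nabla p$ and \eqref{constraint} we get
\begin{equation}\label{pdot1}
\nabla\dot p=-v_3+(\nabla v)^T\nabla p,\qquad \Div v_3=-3\Div(\nabla v\,\nabla p)-J_{111}.
\end{equation}
Differentiating $V(\zeta)=\int_\Sigma p\,\zeta\cdot\nu$ with $\D_t\zeta=0$ gives
\begin{equation}\label{pdot2}
\Big|\int_\Sigma\dot p\,\zeta\cdot\nu\Big|\le|V(v,\zeta)|+CL\int_\Sigma|p||\zeta| .
\end{equation}
Finally, recall that $\D_tH=-\nu\cdot\Delta_\Sigma v-2B:\nS v$ (see \cite{SZ}) and $\Delta_\Sigma v=\Delta v-\nu_k\nu_l\pa_k\pa_lv-H\pa_\nu v$. Therefore on $\Sigma$
\begin{equation}\label{pdot3}
\begin{split}
\dot p&=\nu_k\nu_l\nu_m\,\pa_k\pa_lv^m-\nu\cdot\Delta v+\Bo,\\
\Bo&=H\,\nu\cdot\pa_\nu v-2B:\nS v-\D_t\big(\kappa|\nabla U|^2\big).
\end{split}
\end{equation}

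\section{Estimation of the error terms}

The estimates of this section are in terms of the lower order quantity
\[
E=1+\|\nabla p\|_2^2+\|\nabla v\|_{2,\Sigma}^2+W,\qquad\text{where}\quad W=\int_\Omega d^2|\nabla v|^4dx .
\]
We first separate the vorticity. Let $v^0=\curl(-\Delta)^{-1}\tilde\omega$ in $\R^3$. Then $v^h=v-v^0$ is harmonic in $\Omega$. Since $\|\tilde\omega\|_{C^{1/2}}\le P\Lambda^{1/2}$, the usual logarithmic estimate for singular integrals gives
\begin{equation}\label{v0}
\|\nabla v^0\|_{L^\infty}\le C(1+\|\omega\|_\infty)\log(e+P\Lambda)\le P .
\end{equation}
Also $\|v^h\|_2\le P$. By interior estimates, $\|d\nabla v^h\|_2\le P$, and $|\nabla v|\le P$ where $d\ge r_1/2$.

\begin{lemma}\label{lem:v}
We have
\begin{equation}\label{vE}
\|v\|_{H^1}\le PE^{1/3},\qquad\|v\|_{W^{1,3}}\le PE^{1/2},\qquad \Rem(\nabla v)\le PE^{5/6}.
\end{equation}
For every $\psi\in H^1(\Omega)$,
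\begin{equation}\label{weighted}
\int_\Omega|\psi||\nabla v|^2\le C\|\nabla\psi\|_2W^{1/2}+C\|\psi\|_{3,\Sigma}(E+P)^{1/3}W^{1/3}+P\|\psi\|_2 .
\end{equation}
If $\Delta u=f$ in $\Omega$ and $u=0$ on $\Sigma$, then
\begin{equation}\label{uf}
\|\nabla u\|_2\le E^{1/2},\qquad \|\pa_\nu u\|_{3/2,\Sigma}\le C(E+P)^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{vE} follow by applying \eqref{dec3}, with $s=E^{-1/3}$, and \eqref{dec2} to $\nabla v^h$.

Now consider \eqref{decomp} for $Y=\nabla v=\nabla v^h+\nabla v^0$. The last claim of Lemma \ref{lem:dec} for $\nabla v^h$ and the maximum principle for $\nabla v^0$ give $|R_j|\le PE^{1/3}$ in $\Omega^3_j$. For $|x'|<3r_1$ let $n_j(x')=\sup_{0<z<3r_1}|\nabla v|$. Then \eqref{hstar} implies
\[
\sum_j\|n_j\|^2_{L^2}\le CE+PE^{2/3}\le C(E+P).
\]
Integrating first in $z$, we see that the region $z>1/\Lambda$ contributes at most $P\log(e+\Lambda)E^{1/3}E^{1/2}$ to $\Rem(\nabla v)$. In the region $z<1/\Lambda$, the $L^2$-norm of $|R_j|+|\nabla v|$ is at most $P\Lambda^{-1/2}E^{1/2}$. By Hardy's inequality and \eqref{dec1} we have $\|R_j/d\|_{L^2}\le P\Lambda^{1/2}$. This proves \eqref{vE}.

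Let $\gamma_j=\int_0^{3r_1}|\nabla v|^2dz$ and $w_j=\int_0^{3r_1}z^2|\nabla v|^4dz$. Splitting the first integral at $z=s$ gives $\gamma_j\le sn_j^2+s^{-1/2}w_j^{1/2}$ for all $s>0$. Hence $\gamma_j\le2n_j^{2/3}w_j^{1/3}$ and
\begin{equation}\label{gamma}
\sum_j\int\gamma_j^{3/2}dx'\le C(E+P)^{1/2}W^{1/2}.
\end{equation}
In $\Omega_j^1$ we write $\psi$ as its trace $\psi|_{z=0}$ plus a difference. The trace gives the second term of \eqref{weighted}, by \eqref{gamma}. The difference gives the first term, by Hardy's inequality on vertical segments. The region $d\ge r_1/2$ gives the third.

Finally, $\|\nabla u\|_2\le\|\nabla p\|_2$ because $\Delta u=-\Delta p$. We apply \eqref{normal} to $\chi_1u$, with $g_1=\chi_1f$ and $\|g_2\|_{L^{9/7}}\le PE^{1/2}$. Together with \eqref{gamma} this gives \eqref{uf}.
\end{proof}

The trace theorem bounds $\|p\|_{3,\Sigma}$ by a multiple of $E^{1/2}$. Flatness improves this exponent, by the argument used for refined Sobolev inequalities (compare \cite{GMO}).

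\begin{lemma}\label{lem:p}
We have $\|p\|_{3,\Sigma}+\|B\|_{3,\Sigma}\le C(E+P)^{1/3}$ and $\|p\|_{H^1}+\|B\|_{4,\Sigma}\le PE^{1/2}$.
\end{lemma}

\begin{proof}
In a chart we view the trace of $p$ as a function of $x'$, and denote by $p_\rho$ its mollification at scale $\rho\le r_1$. We have
\begin{equation}\label{Hgraph}
H=\Div\frac{\nabla\phi_j}{\sqrt{1+|\nabla\phi_j|^2}}=\Delta\phi_j+b(\nabla\phi_j):\nabla^2\phi_j,\qquad |b(\nabla\phi_j)|\le C\e_0 .
\end{equation}
By Lemma \ref{lem:global}(a), $\kappa|\nabla U|^2$ is bounded by $P$ in $L^4(\Sigma)$. Hence on $\Sigma_j^1$
\[
|p_\rho|\le C\rho^{-1}+P\rho^{-1/2}\le C_1\rho^{-1}\qquad\text{for }\rho\le\rho_1=1/P,
\]
with an absolute $C_1\ge1$. So the subset of $\Sigma_j^1$ where $|p|>2C_1/\rho$ has measure at most $\rho^2\|p-p_\rho\|^2_{L^2(\Sigma_j^1)}$. The layer cake formula gives
\[
\int_{\Sigma^1_j}|p|^3\le P+C\int_0^{\rho_1}\|p-p_\rho\|^2_{L^2(\Sigma_j^1)}\frac{d\rho}{\rho^2}\le P+C[p]^2_{H^{1/2}(\Sigma_j^2)}\le P+C\int_{\Omega_j^2}|\nabla p|^2 .
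\]
The last step is the scale invariant trace inequality for the Gagliardo seminorm. Summing over $j$ bounds $\|p\|_{3,\Sigma}$, and then $\|p\|_2\le P(\|\nabla p\|_2+\|p\|_{2,\Sigma})\le PE^{1/2}$.

The Calder\'on--Zygmund estimate for \eqref{Hgraph}, applied to a cut-off of $\phi_j$, gives $\|B\|_{q,\Sigma}\le C\|H\|_{q,\Sigma}+P$ for $q=3,4$. Since $\|H-p\|_{4,\Sigma}\le P$, the bounds on $B$ follow.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $Y$, $g$ and $u$ be as in Proposition \ref{prop:hess}. Then
\[
\begin{split}
\Big|\int_\Omega\dot p\,g\Big|\le CL\Big(&\|Y\|^2_{2,\Sigma}+\Rem(Y)+P\|Y\|_2^2\\
&+(E+P)^{1/3}\|\pa_\nu u\|_{3/2,\Sigma}+(E+P)^{1/2}\|\nabla u\|_2\Big).
\end{split}
\]
\end{proposition}

\begin{proof}
We have $\int_\Omega\dot pg=\int_\Sigma\dot p\,\pa_\nu u-\int_\Omega\nabla\dot p\cdot\nabla u$. By \eqref{pdot1}, integration by parts and \eqref{weighted},
\[
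\Big|\int_\Omega\nabla\dot p\cdot\nabla u\Big|\le CL\int_\Omega\big(|\nabla p||\nabla u|+|u||\nabla v|^2\big)\le CL(E+P)^{1/2}\|\nabla u\|_2 .
\]

For the boundary term we use \eqref{pdot2} with $\zeta=\nabla u$ on $\Sigma$. For functions on $\R^2$, H\"older's inequality gives $\|\zeta(\cdot+y)-\zeta\|_{L^{6/5}}^2\le 2|y|\,\|\nabla\zeta\|_{L^1}\|\zeta\|_{L^{3/2}}$. This controls the norm of $W^{1/6,6/5}$, which is the trace space of $W^{1,6/5}$. So $\zeta|_\Sigma$ has an extension to $\Omega$ with $\|\zeta\|^2_{W^{1,6/5}}\le P\|\zeta\|_{W^{1,1}(\Sigma)}\|\zeta\|_{3/2,\Sigma}$. By Lemma \ref{lem:var}, the bound $\|v\|_{W^{1,\infty}}\le PL$ and Young's inequality,
\[
\Big|\int_\Sigma\dot p\,\pa_\nu u\Big|\le CL\|\nS\nabla u\|_{1,\Sigma}+L\big(C\|p\|_{3,\Sigma}+P\big)\|\pa_\nu u\|_{3/2,\Sigma}.
\]
The claim now follows from Proposition \ref{prop:hess} and Lemma \ref{lem:p}.
\end{proof}

\section{First regularity estimates}

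\begin{proposition}\label{prop:E}
We have $E\le P$ on $[0,t_1]$. Consequently
\begin{equation}\label{low}
\|v\|_{W^{1,3}}+\|\nabla v\|_{2,\Sigma}+\|p\|_{H^1}+\|d\nabla^2p\|_2+\|B\|_{4,\Sigma}\le P .
\end{equation}
\end{proposition}

\begin{proof}
We first compare $\En_0$ with $E$. Lemma \ref{lem:rellich} for $v^h$, together with \eqref{v0} and \eqref{vE}, gives $A_{11}\ge c\|\nabla v\|_{2,\Sigma}^2-PE^{2/3}$. Lemma \ref{lem:var} gives $A_{11}\le CE$ and $|V^e_{11}|\le P\|v\|_{H^1}\|v\|_{W^{1,3}}\le PE^{5/6}$. By \eqref{weighted}, Lemma \ref{lem:p} and $W\le E$,
\begin{equation}\label{pv}
\int_\Omega|p||\nabla v|^2\le C(E+P)^{2/3}W^{1/3}+PE^{1/2}.
\end{equation}
By Young's inequality there is therefore an absolute $C_0$ such that
\begin{equation}\label{coerc0}
cE-P\le\En_0+C_0W\le CE+P .
\end{equation}

Next we estimate the terms in \eqref{id0}. Lemma \ref{lem:var} gives $|V_{111}|\le L(CE+PE^{5/6})$. By \eqref{pv}, $|\int_\Omega pJ_{111}|\le CL(E+P)$. Proposition \ref{prop:pair} with $Y=\nabla v$, together with \eqref{vE} and \eqref{uf}, gives $|\int_\Omega\dot pf|\le CL(E+P)$.

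It remains to differentiate $W$. Along a particle path $d$ is Lipschitz in time, and $|\D_td|\le Ld$ almost everywhere, because the segment to a nearest boundary point lies in $\overline\Omega$. Also $\D_t\nabla v=-\nabla^2p-(\nabla v)^2$. Interior estimates on the balls of a Whitney covering give
\[
\|d\nabla^2p\|_2\le C\big(\|\nabla p\|_2+\|df\|_2\big)\le CE^{1/2}.
\]
Hence $\frac d{dt}W\le CLW+CLW^{1/2}\|d\nabla^2p\|_2\le CLE$.

Altogether $\frac d{dt}(\En_0+C_0W)\le CL(E+P)$. Since $C$ is absolute, $\exp(C\int_0^{t_1}L\,dt)\le P$. So \eqref{coerc0} and Gronwall's lemma give $E\le P$. Then \eqref{low} follows from \eqref{vE}, Lemma \ref{lem:p} and the last display.
\end{proof}

The curvature bound gives second order elliptic estimates, and with them we control the term $\Bo$ in \eqref{pdot3}.

\begin{lemma}\label{lem:B}
If $w=0$ on $\Sigma$, then $\|w\|_{W^{2,6/5}}+\|w\|_{H^1}\le P\|\Delta w\|_{6/5}$. The function $\Bo$ has an extension to $\Omega$ with
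\[
\|\Bo\|_{H^1}\le P\big(L+\|v\|_{W^{2,3}}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{low}, $\nabla^2\phi_j$ is bounded by $P$ in $L^4(\{|x'|<6r_1\})$. We use the second inequality of Proposition \ref{prop:lin}(a) after a cut-off. Its last term is at most $P\|\nabla w\|_{L^s}$, where $\frac1s=\frac1q-\frac14$. For $q=6/5$ we have $s<2$, so the first claim follows from the energy estimate. For $q=2$ we have $s=4$, and the term is absorbed by interpolation. Thus the $H^2$ estimate holds with constant $P$ on both sides of $\Sigma$. For $w=1-U$ we start from Lemma \ref{lem:global}(a), and take first $(q,s)=(3,12)$ and then $(q,s)=(\frac72,28)$. Hence $U$ is bounded by $P$ in $W^{2,7/2}(\Ball\setminus\overline\Omega)$. In particular $|\nabla U|\le P$.

The function $\dot U=\pa_tU+\tilde v\cdot\nabla U$ belongs to $\dot H^1_0(\R^3\setminus\overline\Omega)$ and solves $\Delta\dot U=\Delta\tilde v\cdot\nabla U+2\nabla\tilde v:\nabla^2U$. So $\|\dot U\|_{H^2(\Ball\setminus\overline\Omega)}\le P(L+\|v\|_{H^2})$. On $\Sigma$ we have
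\[
\D_t|\nabla U|^2=2\nabla U\cdot\big(\nabla\dot U-(\nabla\tilde v)^T\nabla U\big),
\]
and the right-hand side is bounded by $P(L+\|v\|_{H^2})$ in $H^1(\Ball\setminus\overline\Omega)$. Also $|\kappa'|\le PL$ by Lemma \ref{lem:var}. Extending across $\Sigma$ gives the claim for the electric part of $\Bo$.

We also see that $H=p+\kappa|\nabla U|^2$ is bounded by $P$ in $H^{1/2}$ in each chart. Let $\eta(x')$ be a cut-off function and $Y=\nabla^2(\eta\phi_j)$. The fractional Leibniz rule gives, for $b=b(\nabla\phi_j)$ from \eqref{Hgraph},
\[
\|b:Y\|_{H^{1/2}(\R^2)}\le C\e_0\|Y\|_{H^{1/2}(\R^2)}+P\|Y\|_{L^4(\R^2)},
\]
because $b$ is bounded by $P$ in $W^{1,4}$ near the support of $\eta$. So \eqref{Hgraph} implies $\|Y\|_{H^{1/2}}\le P$. Thus $\nu$ is bounded in $H^{3/2}$ in each chart, and it has an extension $\hat\nu$ with $\|\hat\nu\|_{H^2}\le P$. The remaining part of $\Bo$ is a sum of products of $\nabla\hat\nu$, $\nabla v$ and a polynomial in $\hat\nu$. Its $H^1$-norm is at most $P(L+\|\nabla\hat\nu\|_6\|\nabla^2v\|_3)$.
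\end{proof}

\section{Energy estimates}

In this section we prove Theorem \ref{thm:A}. We begin by listing bounds in terms of $F$. Interpolation between \eqref{low} and $\|v\|_{H^3}\le F^{1/2}$, and then \eqref{GN}, give
\begin{equation}\label{vF}
\begin{gathered}
L\le PF^{1/3},\qquad\|v\|_{H^2}\le PF^{1/4},\qquad\|v\|_{W^{2,3}}\le PF^{3/8},\\
\|\nabla^2v\|_4^2\le CL(F+P)^{1/2}.
\end{gathered}
\end{equation}
Since $|\nabla f|\le C|\nabla v||\nabla^2v|$, it follows that
\begin{equation}\label{fF}
\|\nabla f\|_{6/5}\le PF^{1/4},\qquad\|\nabla f\|_{3/2}\le PF^{3/8},\qquad\|\nabla f\|_2\le PF^{7/12}.
\end{equation}

We apply Lemma \ref{lem:dec} to $Y=\nabla^2p$, for which $|\bg|\le C|\nabla f|$, with $s=F^{-1/3}$. This gives
\begin{equation}\label{pF}
\|\nabla^2p\|_2\le PF^{1/3},\qquad\|\nabla^2p\|_3\le PF^{1/2},\qquad\Rem(\nabla^2p)\le PF^{11/12}.
\end{equation}
For the last bound we used $\|R_j/d\|_{L^2}\le C\|\nabla R_j\|_{L^2}\le PF^{7/12}$ and $\|R_j\|_{L^2}\le C\|\nabla R_j\|_{L^{6/5}}\le PF^{1/3}$.

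Integration along vertical lines gives $\|\nabla^2v\|^3_{3,\Sigma}\le C\|\nabla^2v\|_4^2\,(\|\nabla^3v\|_2+P\|\nabla^2v\|_2)$. By Lemma \ref{lem:B} and the inequality $\|\nabla^2v\|_3^3\le\|\nabla^2v\|_2\|\nabla^2v\|_4^2$, we have $\|\Bo\|^3_{3,\Sigma}\le PLF^{3/4}$. So \eqref{pdot3} and \eqref{vF} imply
\begin{equation}\label{L3}
\|\nabla^2v\|^3_{3,\Sigma}+\|\dot p\|^3_{3,\Sigma}\le CL(F+P).
\end{equation}

Finally we write $\dot p=\Phi+\Psi$, where $\Phi$ is harmonic and $\Psi=0$ on $\Sigma$. By \eqref{pdot1}, both $\Delta\Psi$ and the gradient of $(\nabla v)^T\nabla p$ are pointwise bounded by
\[
C\big(|\nabla^2v||\nabla p|+|\nabla v||\nabla^2p|+|\nabla v|^3\big).
\]
The $L^{6/5}$-norm of this function is at most $PF^{3/8}$. Using Lemma \ref{lem:B}, and then Lemma \ref{lem:global}(c) with \eqref{L3}, we get
\begin{equation}\label{PhiPsi}
\begin{gathered}
\|\Psi\|_{H^1}+\|\nabla(v_3+\nabla\Phi)\|_{6/5}\le PF^{3/8},\qquad\|\Phi\|_2+\|\dot p\|_2\le PF^{4/9},\\
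\|\nabla\Phi\|_2\le\|\nabla\dot p\|_2\le\|v_3\|_2+PF^{1/3}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:coerc}
The energy $\En=\En_1+\|\nabla^2\omega\|_2^2$ satisfies $cF-P\le\En\le CF+P$.
\end{proposition}

\begin{proof}
\textbf{Step 1: lower order terms.} Lemma \ref{lem:var}, H\"older's inequality and the bounds above give
\begin{equation}\label{lot}
\begin{split}
|V^e_{22}|+\int_\Omega|p||\nabla^2p|^2&\le P\|v_2\|_{H^1}\|v_2\|_{W^{1,3}}\le PF^{5/6},\\
|V^e_{112}|+\int_\Omega|p||\nabla v|^2|\nabla^2p|&\le PL\|v_2\|_{H^1}\le PF^{2/3},\\
\int_\Sigma|\nabla v|^2|\nabla^2p|&\le PLF^{1/2}\le PF^{5/6},\\
\int_\Omega|\dot p|\big(|\nabla v||\nabla^2p|+|\nabla v|^3\big)&\le P\|\dot p\|_6\big(\|\nabla^2p\|_2+L\big)\le PF^{5/6}.
\end{split}
\end{equation}
Hence $\En_1$ differs from $\|v_3\|_2^2+A_{22}$ by at most $PF^{5/6}$. Since $\curl v_2=0$ and $\Delta v_2=\nabla f$, Lemma \ref{lem:rellich} gives
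\[
c\|\nabla^2p\|^2_{2,\Sigma}-PF^{11/12}\le A_{22}\le CF .
\]
It is therefore enough to prove that
\begin{equation}\label{H3}
\|\nabla^3v\|_2\le C\big(\|v_3\|_2+\|\nabla^2\omega\|_2\big)+PF^{4/9}.
\end{equation}

\textbf{Step 2: reduction to one component.} Where $d\ge r_1/2$, the bound \eqref{H3} is an interior estimate for $\Delta v=-\curl\omega$. In a chart let
\[
Z_{klm}=\chi_1\pa_k\pa_lv^m,\qquad e_j=\|\nabla^2\omega\|_{L^2(\Omega_j^2)}+\|\nabla\dot p\|_{L^2(\Omega_j^2)}+PF^{4/9}.
\]
Until the end of the proof, $\|\cdot\|$ is the norm of $L^2(G_j)$. By \eqref{cutoff} we have $\Delta Z=\Div\bg$ with $\|\bg\|\le Ce_j$. Moreover, $\pa_nZ_{klm}$ is symmetric in all four indices up to an error of norm $Ce_j$. So Lemma \ref{lem:fried} gives
\[
\|\nabla Z_{klm}\|\le C\|\pa_3Z_{klm}\|+Ce_j\le C\|\nabla Z_{3lm}\|+Ce_j .
\]
Repeating this for the other two indices, we get $\|\nabla Z\|\le C\|\nabla Z_{333}\|+Ce_j$.

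\textbf{Step 3: the boundary condition.} Extend $\nu$ to be constant on vertical lines. By \eqref{pdot3}, the function $Z_{333}$ has the same trace as
\[
w=\big(Z_{333}+\nu_k\nu_l\nu_mZ_{klm}\big)-\chi_1\big(\dot p+\nu\cdot\Delta v-\Bo\big).
\]
Testing the equation for $Z_{333}$ with $Z_{333}-w$ gives $\|\nabla Z_{333}\|\le C\|\nabla w\|+Ce_j$. The coefficients of $Z$ in the first bracket are bounded by $C\e_0$. The terms of $\nabla w$ in which $\nu$ is differentiated have norm at most $P\|\nabla^2v\|_4\le PF^{5/12}$. With Lemma \ref{lem:B} and \eqref{PhiPsi} we obtain $\|\nabla w\|\le C\e_0\|\nabla Z\|+Ce_j$. Hence $\|\nabla Z\|\le Ce_j$. Summing the squares over $j$ and using \eqref{PhiPsi} proves \eqref{H3}.
\end{proof}

\begin{proposition}\label{prop:dE}
It holds that $\frac d{dt}\En\le CL(F+P)$.
\end{proposition}

\begin{proof}
From $\D_t\omega=\nabla v\,\omega$ and \eqref{vF},
\[
\frac d{dt}\|\nabla^2\omega\|_2^2\le C\|\nabla^2\omega\|_2\big(L\|\nabla^3v\|_2+\|\nabla^2v\|_4^2\big)\le CL(F+P).
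\]
In \eqref{id1} we have $|A_{122}|\le CL\|\nabla^2p\|^2_{2,\Sigma}\le CLF$. The terms $V^e_{122}$, $V_{1112}$, $\int\dot pJ_{112}$ and $\int pJ_{122}$ are estimated as in \eqref{lot}, with one more factor $\|v\|_{W^{1,\infty}}\le PL$. They are at most $PLF^{5/6}$. Two terms remain.

\textbf{The term $\int\dot pJ_{22}$.} The function $g=J_{22}$ is quadratic in $\nabla^2p$. By Lemma \ref{lem:global}(c) and \eqref{pF}, the corresponding solution $u$ satisfies
\[
\|\nabla u\|_2+\|\pa_\nu u\|_{3/2,\Sigma}\le P\|\nabla^2p\|^2_{18/7}\le P\|\nabla^2p\|_2^{2/3}\|\nabla^2p\|_3^{4/3}\le PF^{8/9}.
\]
Since $E\le P$, Proposition \ref{prop:pair} gives $|\int_\Omega\dot pJ_{22}|\le CL(F+PF^{11/12})$.

\textbf{The term $\int\dot pJ_{13}$.} We have $J_{13}=-\tr(\nabla v\nabla v_3)=-\Div(\nabla v\,v_3)$. By \eqref{PhiPsi}, the contribution of $\Psi$ is at most $CL\|\nabla\Psi\|_2\|v_3\|_2\le PLF^{7/8}$. In the contribution of $\Phi$ we replace $v_3$ by $-\nabla\Phi$. This costs at most $CL\|\Phi\|_6\|\nabla(v_3+\nabla\Phi)\|_{6/5}\le PLF^{7/8}$. With $y=(\nabla v)^T\nu$ we are left with
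\[
\int_\Omega\Phi\Div(\nabla v\nabla\Phi)=\frac12\int_\Sigma y\cdot\nabla(\Phi^2)-\int_\Omega\nabla\Phi\cdot\nabla v\nabla\Phi .
\]
The last integral is bounded by $CL(F+P)$.

We split $y=y'+y_n\nu$ with $y'$ tangential. The tangential gradients of $y'$ and of $\theta_jy_n$ are bounded by the function $k=C(|\nabla^2v|+L|B|+L/r)$. By \eqref{L3} and $L^2\le PF^{2/3}$ we have $\|k\|^3_{3,\Sigma}\le CL(F+P)$. The divergence theorem on $\Sigma$ and \eqref{L3} give
\[
\Big|\int_\Sigma y'\cdot\nabla(\Phi^2)\Big|\le C\|k\|_{3,\Sigma}\|\dot p\|^2_{3,\Sigma}\le CL(F+P).
\]
For the normal part, let $b_j$ be the harmonic extension of $\theta_jy_n$ to $G_j$. Then $|b_j|\le L$, and $\|\pa_\nu b_j\|_{L^3}\le C\|k\|_{L^3(\Sigma^1_j)}$ by Proposition \ref{prop:lin}(b). Green's formula reads
\[
\int_\Sigma\theta_jy_n\,\pa_\nu(\Phi^2)=\int_\Sigma\chi_1\Phi^2\,\pa_\nu b_j+\int_{G_j}b_j\,\Delta(\chi_1\Phi^2).
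\]
Here $|\Delta(\chi_1\Phi^2)|\le C|\nabla\Phi|^2+P\Phi^2$. By \eqref{L3} and \eqref{PhiPsi}, the sum over $j$ is again at most $CL(F+P)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
Propositions \ref{prop:coerc} and \ref{prop:dE} and Gronwall's lemma give $F\le P$ on $[0,t_1]$. That is,
\[
\Lambda\le C_*\Big(r^{-1}\exp\int_0^{t_1}L\,dt\Big)^N\log^N(e+\Lambda).
\]
Since $\log^N(e+\Lambda)\le C\Lambda^{1/2}$, the theorem follows.
\end{proof}

\section{Regularity estimates for the shape}

In this section we prove Theorem \ref{thm:B}. Flatness is no longer a standing assumption. We first show that it is stable under small deformations.

\begin{lemma}\label{lem:kin}
Let $\Omega_s$ be $(\e,\rho)$-flat with $\e\le1$, and let $t>s$. If $\beta=\int_s^t\Lip(v;\Sigma_{t'})\,dt'$ is smaller than an absolute constant, then $\Omega_t$ is $(\e+C\beta,\rho/2)$-flat.
\end{lemma}

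\begin{proof}
The flow map $X:\Sigma_s\to\Sigma_t$ satisfies $\Lip(X-\mathrm{id};\Sigma_s)\le e^\beta-1\le2\beta$. By Kirszbraun's theorem it extends to $\R^3$ with the same bound. The extension is a homeomorphism of $\R^3$ which maps $\Sigma_s$ onto $\Sigma_t$, and hence $\Omega_s$ onto $\Omega_t$. It maps the region above a graph of slope at most $\e$ onto the region above a graph of slope at most $\e+C\beta$. Finally, $X(B_\rho(x))\supset B_{\rho/2}(X(x))$.
\end{proof}

The next estimate for the electric field is local and scale invariant. It holds however large the field is.

\begin{lemma}\label{lem:RH}
If $\Omega$ is $(\e_0,\rho)$-flat, $x\in\Sigma$ and $S=\Sigma\cap B_{\rho/100}(x)$, then
\[
\big\||\nabla U|^2\big\|_{L^4(S)}\le C\rho^{-3/2}\int_S|\nabla U|^2\,d\Ha^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and $x=0$. The function $w=1-U$ is nonnegative and harmonic in $O=B_1\setminus\overline\Omega$, and it vanishes on $\Sigma$. The proof of Lemma \ref{lem:global}(a) gives $\|\nabla w\|_{L^8(S)}\le C\sup_{B_{1/4}}w$.

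Let $y=-e_3/10$. We use two standard facts about Lipschitz domains, see \cite[Ch.~1]{Ken}. The first is Carleson's estimate $\sup_{B_{1/4}}w\le Cw(y)$. The second is that the harmonic measure of $S$ in $O$, seen from $y$, is at least $c$. Let $\mathcal G$ be the Green function of $O$ with pole $y$. By Harnack's inequality and the maximum principle, $w\ge cw(y)\mathcal G$ in $O\setminus B_{1/100}(y)$. Hence $\int_S|\nabla w|\ge cw(y)\int_S|\pa_\nu\mathcal G|\ge cw(y)$. Altogether $\|\nabla w\|_{L^8(S)}\le C\|\nabla w\|_{L^2(S)}$, which is the claim.
\end{proof}

For the rest of the section let $D=\exp\int_0^{t_1}\ell\,dt$, and let $X_{t,s}:\overline\Omega_s\to\overline\Omega_t$ be the flow map.

\begin{lemma}\label{lem:avp}
For every $s\le t_1$ and every interval $I\subset[0,t_1]$,
\[
\Big\|\int_Ip(\cdot,t)\circ X_{t,s}\,dt\Big\|_{L^4(\Sigma_s)}\le K:=C_*D^3 .
\]
\end{lemma}

\begin{proof}
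Let $X=X_{t,0}$ and $\pi=\int_Ip\circ X\,dt$. We have $\nabla(p\circ X)=-(\nabla X)^T\ddot X$, and so
\[
\nabla\pi=-\big[(\nabla X)^T\dot X\big]_{\pa I}+\int_I(\nabla\dot X)^T\dot X\,dt .
\]
Here $|\nabla X|\le CD$, $|\nabla\dot X|\le C\ell D$ and $\|\dot X\|_{L^2(\Omega_0)}\le C_*$. Thus $\|\nabla\pi\|_{L^2(\Omega_0)}\le C_*D^2$.

To bound the mean value we take $\zeta=x$ in \eqref{weak}. By scaling $V(x)=2A-V^e$, and therefore
\[
3\int_{\Omega_t}p=\frac d{dt}\int_{\Omega_t}v\cdot x-\int_{\Omega_t}|v|^2+2A-V^e .
\]
Since $\|X\|_{L^2(\Omega_0)}\le C_*$, conservation of energy gives $|\int_{\Omega_0}\pi|\le C_*$. The Poincar\'e and trace inequalities on the fixed set $\Omega_0$ now yield $\|\pi\|_{L^4(\Sigma_0)}\le C_*D^2$. The map $X_{s,0}$ multiplies areas by at most $D^2$, and the claim follows.
\end{proof}

We fix $\e_1$ so small that Lemma \ref{lem:kin} applies with $\beta=2\e_1$ and gives $C\beta\le\e_0/2$. It is subject to further absolute smallness conditions in the next proof.

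\begin{proposition}\label{prop:improve}
There is an absolute $\gamma\in(0,1)$ with the following property. Let $\tau/2\le s\le t_1$ and $\rho\le(\tau/K)^2$. Assume that $\Omega_t$ is $(\e_0,\rho)$-flat for $s-\tau/2\le t\le s$, and that
\begin{equation}\label{good}
\int_{s-\sigma}^s\ell\,dt\le2\e_1\frac\sigma\tau\qquad\text{for }0<\sigma\le\frac\tau2 .
\end{equation}
Then $\Omega_s$ is $(\e_0/2,\gamma\rho)$-flat.
\end{proposition}

\begin{proof}
Fix a point of $\Sigma_s$ with its graph function $\phi$. We write $B'_\varrho$ for discs in $\R^2$. For $x'\in B'_{\rho/2}$ and $s-\tau/2\le t\le s$, let $Y_t(x')=X_{t,s}(x',\phi(x'))$. Let $m_t$ be the Jacobian of the first two components of $Y_t$. Then $m_s=1$ and $|\pa_tm_t|\le C\ell$, so that $\frac12\le m_t\le2$.

\textbf{Step 1: the averaged equation.} Let $\varphi\in C^\infty_c(B'_{\rho/2})$. The first variation of the area of $\Sigma_t$ in the direction $(\varphi\circ Y_t^{-1})e_3$ equals $-\int(H\circ Y_t)\,m_t\varphi\,dx'$. It is also the integral of $\nabla\varphi$ against a smooth function of $\nabla Y_t$. For $t\in[s-\sigma,s]$ we have $|\nabla Y_t-\nabla Y_s|\le C\sigma/\tau$ by \eqref{good}. Averaging over these times gives
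\begin{equation}\label{avg}
\Big|\int\frac{\nabla\phi\cdot\nabla\varphi}{\sqrt{1+|\nabla\phi|^2}}+\int(p_\sigma+e_\sigma)\varphi\Big|\le C\frac\sigma\tau\int|\nabla\varphi|,
\end{equation}
where
\[
p_\sigma=\frac1\sigma\int_{s-\sigma}^s(p\circ Y_t)\,m_t\,dt,\qquad e_\sigma=\frac1\sigma\int_{s-\sigma}^s\kappa\,\big(|\nabla U|^2\circ Y_t\big)\,m_t\,dt\ge0 .
\]

\textbf{Step 2: the source terms.} Let $\pi_t=\int_{s-\sigma}^tp\circ Y_{t'}\,dt'$. Then $\sigma p_\sigma=\pi_s-\int_{s-\sigma}^s\pi_t\,\pa_tm_t\,dt$. So Lemma \ref{lem:avp} gives
\[
\|p_\sigma\|_{L^4(B'_{\rho/2})}\le C\frac K\sigma\le C\frac\tau\sigma\,\rho^{-1/2}.
\]
Next we take in \eqref{avg} a cut-off function which equals $1$ on $B'_{\rho/4}$. Since $e_\sigma\ge0$, we get $\int_{B'_{\rho/4}}e_\sigma\le C\rho\,\tau/\sigma$.

The set $\Sigma_t\cap B_{\rho/100}(Y_t(0))$ contains $Y_t(B'_{\rho/200})$ and is contained in $Y_t(B'_{\rho/4})$. We apply Lemma \ref{lem:RH} at each time and use Minkowski's inequality. This gives $\|e_\sigma\|_{L^4(B'_{\rho/200})}\le C\rho^{-3/2}\int_{B'_{\rho/4}}e_\sigma$. Hence
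\begin{equation}\label{source}
\|p_\sigma+e_\sigma\|_{L^4(B'_{\rho/200})}\le C\frac\tau\sigma\,\rho^{-1/2}.
\end{equation}

\textbf{Step 3: decay of the excess.} Fix a centre in $B'_{\rho/400}$ and consider discs $B'_\varrho$ around it, with $\varrho\le\rho/400$. Let $\ex(\varrho)^2=\min_{a\in\R^2}\fint_{B'_\varrho}|\nabla\phi-a|^2$. Let $\psi$ be harmonic in $B'_\varrho$ with the boundary values of $\phi$. By density we may test \eqref{avg} with $\varphi=\phi-\psi$. On $\{|a|\le\e_0\}$ the map $a\mapsto a/\sqrt{1+|a|^2}-a$ has Lipschitz constant at most $C\e_0^2$. Also $\|\varphi\|_{L^{4/3}}\le C\varrho^{3/2}\|\nabla\varphi\|_{L^2}$. With \eqref{source} we obtain
\[
\Big(\fint_{B'_\varrho}|\nabla\varphi|^2\Big)^{1/2}\le C\e_0^2\ex(\varrho)+C\frac\tau\sigma\Big(\frac\varrho\rho\Big)^{1/2}+C\frac\sigma\tau .
\]
We choose $\sigma=\frac\tau2(\varrho/\rho)^{1/4}$. By the interior estimates for $\psi$, for $0<\vartheta<\frac12$,
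\[
\ex(\vartheta\varrho)\le C\Big(\vartheta+\frac{\e_0^2}\vartheta\Big)\ex(\varrho)+\frac C\vartheta\Big(\frac\varrho\rho\Big)^{1/4}.
\]
The constant $C$ does not depend on $\e_0$. We fix $\vartheta$, and then require $\e_0$ to be so small that the coefficient of $\ex(\varrho)$ is at most $\vartheta^{1/2}$. Iteration gives $\ex(\varrho)\le C(\varrho/\rho)^{1/4}$. By Campanato's theorem,
\[
|\nabla\phi(x')-\nabla\phi(0)|\le C(|x'|/\rho)^{1/4}\qquad\text{in }B'_{\rho/400}.
\]
Thus, in a ball of radius $\gamma\rho$, the surface is a graph of slope at most $\e_0/2$ over its tangent plane.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
Choose $0=a_0<a_1<\dots<a_n\le t_1$ such that $\int_{a_{k-1}}^{a_k}\ell\,dt=\e_1$ for each $k$ and $\int_{a_n}^{t_1}\ell\,dt<\e_1$. Then $n\le\e_1^{-1}\log D$. By assumption, $a_k-a_{k-1}>\tau$.

For $1\le k\le n$, let $s_k$ be a minimum point on $[a_{k-1},a_k]$ of the function
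\[
s\mapsto\int_{a_{k-1}}^s\ell\,dt-2\e_1\frac{s-a_{k-1}}\tau .
\]
This function is smaller than $-\e_1$ at $a_k$, and at least $-\e_1$ for $s\le a_{k-1}+\tau/2$. So $s_k>a_{k-1}+\tau/2$, and minimality gives \eqref{good} for $s=s_k$. Put $s_0=0$ and $s_{n+1}=t_1$. Then $\int_{s_k}^{s_{k+1}}\ell\,dt\le2\e_1$ for $0\le k\le n$.

The initial set is $(\e_0/2,r_0)$-flat for some $r_0\in(0,1]$. Let $\rho_k=(\gamma/2)^k\min\{r_0,(\tau/K)^2\}$. Suppose that $\Omega_{s_k}$ is $(\e_0/2,\rho_k)$-flat, which is true for $k=0$. By Lemma \ref{lem:kin}, $\Omega_t$ is $(\e_0,\rho_k/2)$-flat for $s_k\le t\le s_{k+1}$. If $k<n$, Proposition \ref{prop:improve} then shows that $\Omega_{s_{k+1}}$ is $(\e_0/2,\rho_{k+1})$-flat. By induction the theorem holds with $r=\rho_n/2$, because $(2/\gamma)^n\le D^N$.
\end{proof}

\section{Proof of the Main Theorem}

We need a logarithmic inequality in the spirit of \cite{BKM}. Let $\mu(t)=1+[v]_{LL}$.

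\begin{lemma}\label{lem:log}
If $\Omega_t$ is $(\e_0,r)$-flat with $r\le1$, then $\ell\le Cr^{-3}F^{1/2}$ and $\ell\le C\mu\log(e+F/r)$.
\end{lemma}

\begin{proof}
The extension of $v$ satisfies $\|\tilde v\|_{C^{1,1/2}(\R^3)}\le M:=Cr^{-3}F^{1/2}$, and we may take $C\ge10$. This gives the first claim. Let $\varrho=M^{-2}$, so that $\varrho\le r/100$. Difference quotients of $v$ over distances at least $\varrho$ are bounded by $C\mu\log M$. Every $x\in\Omega_t$ lies within distance $2\varrho$ of a point $y$ with $B_\varrho(y)\subset\Omega_t$. Comparing $\nabla v(y)$ with difference quotients of step $\varrho$ gives $|\nabla v(y)|\le C\mu\log M+CM\varrho^{1/2}$. Hence $|\nabla\tilde v|\le C\mu\log M$ in $B_\varrho(x)$, which bounds the remaining difference quotients.
\end{proof}

\begin{proof}[\textbf{Proof of the Main Theorem}]
\textbf{Step 1: a sufficient condition.} We claim that the solution is regular up to $T$ if
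\begin{equation}\label{goal}
\int_0^TL\,dt<\infty\quad\text{and all }\Omega_t\text{ are }(\e_0,r)\text{-flat for some fixed }r>0 .
\end{equation}
Indeed, $F$ is then bounded by Theorem \ref{thm:A}. So the estimates of Sections 6 and 7 hold with constants independent of $t_1$. In particular, $v$ is bounded in $H^3$, the pressure is bounded in $H^2\subset C^{1/2}$, and the graph functions are bounded in $W^{2,4}\subset C^{1,1/2}$. Schauder estimates \cite{GT} now bound successively $\nabla U$ and $H$ in $C^{1/2}$, the graph functions in $C^{2,1/2}$, and $U$ in $C^{2,1/2}$. This gives a uniform two-sided ball condition. It also bounds $H=p+\kappa|\nabla U|^2$ in $H^1(\Sigma_t)$. By \eqref{Hgraph} the graph functions are then bounded in $H^3$, and hence $v_n$ is bounded in $H^2(\Sigma_t)$.

Since $v$ is bounded, the surfaces $\Sigma_t$ converge in Hausdorff distance as $t\to T$. By the uniform bounds they converge in $C^2$. For $t_0$ close to $T$, Theorem \ref{thm:JL} therefore applies on $[t_0,T)$ with $\Gamma=\Sigma_{t_0}$. This proves the claim.

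\textbf{Step 2: condition (i).} By absolute continuity of the integral, one value of $\tau$ satisfies the assumption of Theorem \ref{thm:B} for all $t_1<T$. Hence \eqref{goal} holds.

\textbf{Step 3: condition (ii).} We show that (i) holds. Given $t_1<T$, let $\tau$ be the largest number of the form $2^{-k}$, $k\ge0$, for which the assumption of Theorem \ref{thm:B} is satisfied. Set
\[
\lambda=\log\frac1\tau+\int_0^{t_1}\ell\,dt .
\]
Theorems \ref{thm:A} and \ref{thm:B} and Lemma \ref{lem:log} give
\begin{equation}\label{loop}
\ell(t)\le C_*(1+\lambda)\,\mu(t)\qquad\text{for }t\le t_1 .
\end{equation}
Fix $\eta>0$ and choose $t_\eta<T$ such that $\int_{t_\eta}^T\mu\,dt\le\eta$. Then
\[
\int_0^{t_1}\ell\,dt\le\int_0^{t_\eta}\ell\,dt+C_*\eta(1+\lambda).
\]

If $\tau<1$, there is an interval $I\subset[0,t_1]$ with $|I|\le2\tau$ and $\int_I\ell\,dt\ge\e_1$. Splitting $I$ according to whether $\mu\le\tau^{-1/2}$ or not, we get
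\[
\log\frac1\tau\int_I\mu\,dt\le2\tau^{1/2}\log\frac1\tau+2\int_I\mu\log(e+\mu)\,dt .
\]
By (ii) there is $\tau_\eta\in(0,1)$, independent of $t_1$, such that the right-hand side is at most $\e_1\eta$ when $\tau\le\tau_\eta$. Integrating \eqref{loop} over $I$, we conclude that in all cases
\[
\log\frac1\tau\le\log\frac1{\tau_\eta}+C_*\eta(1+\lambda).
\]
We add the two bounds and choose $\eta=1/(4C_*)$. This bounds $\lambda$ independently of $t_1$, and (i) follows.

\textbf{Step 4: condition (iii).} We apply Lemma \ref{lem:kin} starting from a time close to $T$. It shows that all $\Omega_t$ are $(\e_0,r)$-flat for some fixed $r$. From now on $C'$ denotes constants independent of $t$, and $D(t)=\exp\int_0^tL\,ds$. Theorem \ref{thm:A} gives $\sup_{[0,t]}F\le C'D(t)^N$.

On $\Sigma_t$ the normal derivative of $v$ is determined by $\nS v$, by $\curl v$ and by $\Div v=0$. Hence $|\nabla v|\le C(\Lip(v;\Sigma_t)+\|\omega\|_\infty)$ on $\Sigma_t$. Since $\nabla v-\nabla v^0$ is harmonic, the maximum principle and \eqref{v0}, with $t_1=t$, give
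\[
\frac d{dt}\log D=L\le C'\big(1+\Lip(v;\Sigma_t)+\|\omega\|_\infty\big)(1+\log D).
\]
By Gronwall's lemma $D$ is bounded, so \eqref{goal} holds.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
(a) Suppose that $\int_0^TL\,dt<\infty$. As $t\to T$, the maps $X_{t,0}$ converge in $C^1(\overline\Omega_0)$ to a map with Jacobian $1$. If this map is injective on $\overline\Omega_0$, then it is bi-Lipschitz, and the maps $X_{t,0}$ are uniformly bi-Lipschitz. Then $\ell\le C'L$ and (i) holds, contrary to the assumption.

(b) By Step 1 above, $D(t)\to\infty$ as $t\to T$. Theorem \ref{thm:A} and Lemma \ref{lem:log} give
\[
\frac d{dt}\log D\le C'\mu\,(1+\log D)\qquad\text{and}\qquad\frac d{dt}\log D\le C'D^N .
\]
The first inequality forces $\int_0^T\mu\,dt=\infty$. Integrating the second over $(t,T)$ gives $D(t)^{-N}\le C'(T-t)$. This is the claimed lower bound, with $c=1/N$.
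\end{proof}

\end{document}
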